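\documentclass[twocolumn,floatfix,amsmath,amssymb,aps]{revtex4}
\begin{document}
\title{Critical dynamics of diluted relaxational models coupled to a trapped
conserved density (diluted model C with random diffusion rates)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The specific heat exponent $\alpha$ of a diluted magnet is negative, and a
conserved density is therefore believed to leave its asymptotic critical
dynamics unchanged. We show that this can fail once the disorder also enters the
diffusion rate, although such disorder is irrelevant by power counting. Let the
fraction of sites with a rate below $k$ vanish as $k^a$. Near four dimensions
the fixed point of diluted model A is then stable only for $az_A>y$, where $y>0$
is the static replicon exponent. For smaller $a$ we find a new stable fixed
point with unchanged statics and $z=y/a$. An exact inequality, combined with
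static finite size scaling, gives $z\ge y/a$ without perturbation theory. It
covers the three-dimensional Ising case.

\vspace{6pt}
\noindent Pacs numbers: 05.70.Jk; 64.60.Ht; 64.60.Ak
\end{abstract}

\maketitle

According to Harris \cite{Harris74}, weak dilution takes a magnet with a
diverging specific heat to a new universality class, in which the specific heat
exponent $\alpha$ is negative. A conserved density coupled to the square of a
relaxing order parameter (OP), on the other hand, changes the critical dynamics
of a pure system only if $\alpha>0$ \cite{HHM74}. These two facts have long been
taken to imply that diluted model C reduces in the asymptotics to diluted model
A, with dynamical exponent $z_A$ \cite{Krey77,Grinstein77,Lawrie84}. The most
complete treatment is the two loop renormalization group (RG) calculation of
Dudka, Folk, Holovatch and Moser \cite{Dudka05,Dudka06}. They found large
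non-asymptotic effects of the conserved density, but at their stable fixed point
{\bf M} it is decoupled. The space-time Harris criterion of Vojta and Dickman
\cite{Vojta16} was derived for clean critical points. Applied at $\alpha<0$, it
predicts decoupling even for an arbitrarily slow density.

However, Refs.~\cite{Dudka05,Dudka06} keep the diffusion rate {\bf uniform}.
Impurities also hinder the transport, and they may trap the density at some
sites for long times. We treat diluted model C with a {\bf random} diffusion
rate, which contains the uniform model as a limit, and obtain the condition for
decoupling. It is not decided by the sign of $\alpha$. Diffusion leaves only
smooth density fluctuations at long times, and their effect is measured by the
specific heat. Traps preserve the density site by site, and their effect is
measured by the mean square of a local response. That quantity diverges at
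{\bf M} with an exponent $y>0$.

There is one new parameter, the exponent $a$ of the distribution of small
rates. Wherever dilution is relevant, our result is
\begin{equation}\label{main}
z=\max\,(z_A,\;y/a)\,.
\end{equation}
We first derive it from the RG near $d=4$, where for $a<y/z_A$ a new fixed point
takes over from {\bf M}. We then establish $z\ge y/a$ by an argument which needs
neither an expansion nor dynamic scaling. The exponent $y$ itself is known from
the study of replica symmetry breaking \cite{DHSS95}. No such breaking is
assumed here.

We define the model on a periodic lattice with $N=L^d$ sites. The $n$-component
OP $\vec\varphi_x$ and the conserved density $m_x$ obey
\begin{equation}\label{eom}
\frac{\partial\vec\varphi_x}{\partial t}
=-\Gamma\frac{\partial{\mathcal H}}{\partial\vec\varphi_x}+\vec\theta_x\,,\quad
\frac{\partial m_x}{\partial t}
=-\sum_{x'}\Lambda_{xx'}\frac{\partial{\mathcal H}}{\partial m_{x'}}+\vartheta_x\,.
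\end{equation}
The white noises have the covariances $2\Gamma\delta_{xx'}\delta_{ij}$ and
$2\Lambda_{xx'}$ required by the Einstein relations. With
$e_x=|\vec\varphi_x|^2/2$ the static functional is
\begin{eqnarray}
{\mathcal H}&=&{\mathcal H}_A+\frac12\sum_x\psi_x^2\,,\qquad
\psi_x=m_x+\gamma e_x\,,\label{H}\\
{\mathcal H}_A&=&\frac12\sum_{(xx')}|\vec\varphi_x-\vec\varphi_{x'}|^2
+\sum_x\Big\{(r+V_x)e_x+\frac{u}{4!}|\vec\varphi_x|^4\Big\},\nonumber
\end{eqnarray}
where $(xx')$ denotes nearest neighbor bonds. This is the functional of
Ref.~\cite{Dudka05} with the square in $m$ completed. In equilibrium the
$\psi_x$ are independent unit Gaussian variables, independent also of the OP.
The impurity potentials $V_x$ are independent, with variance $4\Delta$. We take
$V_x=v(\eta_x)$ with unit Gaussian $\eta_x$, bounded $v$ and $|v'|\le v_0$. A
box distribution is an example.

The diffusion operator is
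\begin{equation}\label{Lambda}
(\Lambda\psi)_x=\sum_{x':\,|x'-x|=1}\lambda_{xx'}(\psi_x-\psi_{x'})\,,
\end{equation}
with $\lambda_{xx'}=\min(\kappa_x,\kappa_{x'})$. The quenched rates
$\kappa_x\in[0,\lambda]$ are independent of each other and of $V$, and
\begin{equation}\label{pk}
p(k)\equiv{\rm Prob}(\kappa_x\le k)\simeq p_0\,(k/\lambda)^a\qquad(k\to0)\,.
\end{equation}
Activated hopping over exponentially distributed barriers of mean height
$k_BT_0$ gives $a=T/T_0$. The uniform model $\kappa_x\equiv\lambda$ corresponds
to $a=\infty$, and a finite concentration of blocked sites to $a=0$. The rates
do not enter the statics. Thermal averages are written $\langle\cdot\rangle$,
thermal covariances $\langle\cdot\,;\cdot\rangle$, and averages over $V$ and
$\kappa$ are written $[\cdot]$.

Consider first the static quantities that will be needed. At $T_c$ let
$\vec M=\sum_x\vec\varphi_x$ and
\begin{equation}\label{A}
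A=\frac{M^2-\langle M^2\rangle}{{\mathcal N}}\,,\qquad
{\mathcal N}^2=[\langle M^2;M^2\rangle]\,.
\end{equation}
From $c_x=\langle A;e_x\rangle$ and $\chi_{xx'}=\langle e_x;e_{x'}\rangle$ we
form
\begin{equation}\label{IJ}
I=\sum_x[c_x^2]\,,\qquad J=\sum_{x,x'}[c_x\chi_{xx'}c_{x'}]\,.
\end{equation}
Label independent thermal copies of one sample by $1,\dots,6$, and put
$A_{12}=A^{(1)}-A^{(2)}$ and $O_{12,34}=(e^{(1)}-e^{(2)})(e^{(3)}-e^{(4)})$.
Then
\begin{eqnarray}
c_x^2&=&\tfrac14\langle A_{12}A_{34}\,O_{12,34}(x)\rangle\,,\nonumber\\
c_x\chi_{xx'}c_{x'}&=&\tfrac18\langle A_{12}A_{56}\,
O_{12,34}(x)\,O_{34,56}(x')\rangle\,.
\end{eqnarray}
The operators $O$ belong to one irreducible representation of the replica
permutations \cite{Ludwig90}, the replicon. We denote their scaling dimension at
{\bf M} by $d-y$. Since $I$ contains one integrated insertion of $O$ and $J$
contains two, static finite size scaling reads
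\begin{equation}\label{fss}
I\propto L^{y}\,,\qquad J={\mathcal O}(L^{2y})\quad\mbox{if }y>0\,.
\end{equation}
The short distance singularity $|x-x'|^{y-d}$ in $J$ is integrable for $y>0$.

To find $y$, take two samples whose potentials have covariance $4\Delta'$. A
small change of $\Delta'$ away from $\Delta$ is a replicon perturbation. With
$u$ and $\Delta$ at {\bf M}, and $l$ the flow parameter, the two loop flow has
the form
\begin{equation}\label{twocopy}
l\frac{d\Delta'}{dl}=\Delta'\Big(-\frac{\alpha}{\nu}-b_1\Delta'-32\Delta'^2\Big),
\end{equation}
where $b_1=8+{\mathcal O}(u^*,\Delta^*)$. The first term is exact, because at
$\Delta'=0$ the perturbation is a product of two independent energy densities.
The numbers 8 and 32 come from the terms
$\frac23u_\times^2-\frac{1}{72}(n_1+n_2+16)u_\times^3$ in the $\beta$-function
of the coupling $u_\times\varphi_1^2\varphi_2^2/12$ between two fields
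\cite{bicritical}, taken at $u_\times=-12\Delta'$ and $n_1=n_2=0$. The right
hand side of (\ref{twocopy}) must vanish for identical samples,
$\Delta'=\Delta^*$, and its slope there is $-y$. Eliminating $b_1$ gives
\begin{equation}\label{y2}
y=-\alpha/\nu+32\Delta^{*2}
\end{equation}
up to terms of third order in the couplings. In lowest order $y=8\Delta^*$, in
agreement with Ref.~\cite{DHSS95}. With $\epsilon=4-d$ and the known values of
$\Delta^*$ \cite{Grinstein77,Dudka06},
\begin{equation}\label{y1}
y=\frac{(4-n)\epsilon}{4(n-1)}\;\;(1<n<4),\quad
y=2\sqrt{\frac{6\epsilon}{53}}\;\;(n=1).
\end{equation}
In a pure system $y=\alpha/\nu$, whereas at {\bf M} the two exponents have
{\bf opposite} signs.

We now turn to the dynamics. By (\ref{eom}) the field $\psi$ obeys the linear
equation $\dot\psi=-\Lambda\psi+\gamma\dot e+\vartheta$. Its solution is
\begin{equation}\label{psi}
\psi(t)=\psi^0(t)+\gamma\int_{-\infty}^t dt'\,P(t-t')\,\dot e(t')\,,\quad
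P(t)=e^{-\Lambda t},
\end{equation}
where $\psi^0$ is Gaussian with covariance $P(|t-t'|)$. The OP feels the force
$-\gamma\psi_x\vec\varphi_x$, so the conserved density enters only through the
memory kernel $\gamma^2P(t)$.

The average of this kernel has two parts. The sites with large rates percolate
and give an ordinary diffusive part. It is described by the parameters of
Ref.~\cite{Dudka05}, namely $\gamma$ and $\rho=w/(1+w)$, where $w$ is the time
scale ratio. Their stability exponents at $\gamma=\rho=0$ are
$\omega_\gamma=-\alpha/2\nu$ and $\omega_\rho=z-2$ \cite{Dudka06}. Both are
positive, and we drop this part. A site whose rate is smaller than those of its
neighbors keeps its density with probability $e^{-2d\kappa_xt}$. Averaging with
(\ref{pk}) gives a second part, which is local in space:
\begin{equation}\label{G0}
G_0(t)\simeq g\,t^{-a}\,,\qquad g=\gamma^2p_0\,\Gamma_E(1+a)\,(2d\lambda)^{-a}.
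\end{equation}
Here $\Gamma_E$ is Euler's function. For the rates (\ref{Lambda}) Fontes and
Mathieu have proved that $[P_{xx}(t)]=t^{-\min(a,d/2)+o(1)}$ \cite{Fontes06}.
Higher cumulants of the kernel lead to vertices with eight or more fields. These
are irrelevant near $d=4$ and only modify the amplitude $g$.

The Lagrangian of pure model A is thus supplemented by
\begin{eqnarray}\label{L}
\int d^dx\int_{t'<t}\!\!dt\,dt'\;\tilde e(t)\Big\{G(t-t')\,\dot e(t')\qquad\quad&&
\nonumber\\
-\big(4\Delta+G(t-t')\big)\,\tilde e(t')\Big\},&&
\end{eqnarray}
where $\tilde e=\Gamma\vec{\tilde\varphi}\cdot\vec\varphi$ and
$\vec{\tilde\varphi}$ is the response field. Detailed balance ties the two terms
containing $G$ together. It also guarantees that $u$ and $\Delta$ keep their
static flow, which in one loop order is \cite{Dudka06}
\begin{eqnarray}
\beta_u&=&u\Big(-\epsilon+\frac{n+8}{6}u-24\Delta\Big),\nonumber\\
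\beta_\Delta&=&\Delta\Big(-\epsilon+\frac{n+2}{3}u-16\Delta\Big).\label{betas}
\end{eqnarray}
We make $G$ dimensionless in the same way as $\Delta$.

The whole function $G(t)$ has to be renormalized. We integrate out a thin shell
of OP modes at wave number $\mu l$, whose relaxation time is
$\tau(l)=1/(\Gamma(l)\mu^2l^2)$. In units of $\tau$ their response and
correlation functions are $\Theta(t)e^{-t}$ and $e^{-|t|}$. The values of $a$
that matter turn out to be of the order of the couplings. Then $G$ varies slowly
on the scale of $\ln t$, which we confirm below, and it can be taken out of the
time integrals over shell propagators. The error is of two loop order. Let
$D=G(\tau)$. For $t\gg\tau$ there are three one loop contributions to $G(t)$,
given here per unit decrease of $\ln l$.

(i) The closed OP loop contributes $n\int_0^\infty e^{-2t}dt=n/2$, so it changes
a slowly varying interaction $Ue^2/2$ by $-nU^2/2$. At Laplace frequency $s$ we
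have $U=u/3+s\int_0^\infty e^{-st}G(t)dt\simeq u/3+G(1/s)$. The change of $G$ is
therefore $-nuG/3-nG^2/2$.

(ii) The vertex correction at each end of a $G$ line is $-(u/3-4\Delta)$. A
second $G$ line that spans the vertex has both of its ends within a time of
order $\tau$. The first term of (\ref{L}) then acts as the shift
$u/3\to u/3+D$, and the second as $4\Delta\to4\Delta+D$. These two shifts
cancel. The change of $G$ is $-2(u/3-4\Delta)G$.

(iii) In the ladder and the crossed ladder diagram, two lines connect the same
two distant times. Together they add $2\big(4\Delta+G(t)\big)^2$ to the
coefficient of $-\tilde e\tilde e$. The part without $G$ renormalizes $\Delta$,
and the change of $G$ is $16\Delta G+2G^2$.

Adding the canonical dimension, we obtain at fixed $t$
\begin{equation}\label{flowG}
-l\frac{\partial G}{\partial l}
=\Big(\epsilon-\frac{n+2}{3}u+24\Delta\Big)G+bG^2,\quad b=\frac{4-n}{2}.
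\end{equation}
This can be checked without diagrams. On the time scale $\tau$ the slower traps
are frozen, so the shell sees a diluted magnet with the couplings $u+3D$ and
$\Delta+D/4$. The right hand side of (\ref{flowG}) at $G=D$ must therefore equal
$\frac13\big(\beta_u(u,\Delta)-\beta_u(u+3D,\Delta+D/4)\big)$, and by
(\ref{betas}) it does.

At {\bf M} the coefficient of $G$ in (\ref{flowG}) is $8\Delta^*=y$. Without the
term $16\Delta G$ of (iii) it would be $-8\Delta^*=\alpha/\nu$. That term
requires a density fluctuation with the wave number of the shell to survive much
longer than $\tau$. It is absent for a diffusing density at $\rho\to0$, which is
why the uniform model decouples.

The kinetic coefficient is renormalized by closing the $\tilde e\tilde e$ vertex
with one correlation function:
\begin{equation}\label{zeta}
\zeta_\Gamma=\int_0^\infty ds\,e^{-s}\big(4\Delta+G(s\tau)\big)\simeq4\Delta+D\,.
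\end{equation}
For the diffusive kernel $\gamma^2e^{-s/w}$ the same integral gives the known
term $\rho\gamma^2$. At {\bf M} the effective exponent is thus
\begin{equation}\label{zeff}
z_{eff}(l)=-\frac{d\ln\tau}{d\ln l}=z_A+D(l)\,.
\end{equation}

Equation (\ref{flowG}) is solved at {\bf M} by $1/G+b/y=l^y(1/G_0+b/y)$. For
$l\to0$ and $t\ge\tau(l)$ only the tail (\ref{G0}) matters, so that
\begin{equation}\label{sol}
\frac{1}{G(t)}+\frac by=\frac{l^y\,t^a}{g}
=\Big(\frac1D+\frac by\Big)\Big(\frac{t}{\tau}\Big)^{a}.
\end{equation}
We set $t=\tau(l)$, differentiate and use (\ref{zeff}). The functional flow then
reduces to a single equation,
\begin{equation}\label{flowD}
l\frac{dD}{dl}=D\Big(1+\frac{bD}{y}\Big)\Big(a(z_A+D)-y\Big).
\end{equation}
By (\ref{sol}), $|\partial\ln G/\partial\ln t|=a(1+bG/y)$. This is small when
$a$ is of order $y$ and $D\ll1$, as we assumed.

\begin{table}[t]
\caption{\label{tab1} Dynamic fixed points and their stability exponents. Both
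have the static values $u^*$, $\Delta^*$ of the diluted model,
$\gamma^*=\rho^*=0$ and $\omega_\gamma=-\alpha/2\nu$. For {\bf T} the values of
$D^*$ and $\omega_D$ are those of one loop order.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
FP & $D^*$ & $z$ & $\omega_\rho$ & $\omega_D$\\ \hline
{\bf M} & $0$ & $z_A$ & $z_A-2$ & $az_A-y$\\
{\bf T} & $y/a-z_A$ & $y/a$ & $y/a-2$ & $aD^*(1+bD^*/y)$
\end{tabular}
\end{ruledtabular}
\end{table}

The fixed points of (\ref{flowD}) in the physical region $D\ge0$ are listed in
Tab.~\ref{tab1}. The decoupled fixed point {\bf M} is stable only for
\begin{equation}\label{ac}
a>a_c=y/z_A\,.
\end{equation}
In lowest order $a_c=(4-n)\epsilon/\big(8(n-1)\big)$ for $1<n<4$, and
$a_c=\sqrt{6\epsilon/53}$ for $n=1$. At $a=a_c$ the trap fixed point {\bf T}
passes through {\bf M} into the physical region. For $a<a_c$ it attracts every
flow with $D>0$, however small $\gamma$ and $p_0$ are. This gives (\ref{main}).
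The expansion controls {\bf T} as long as $1-a/a_c\ll1$.

The value $z=y/a$ is protected against higher orders by the usual argument for a
long-ranged interaction, like the exponent $\nu$ for spatially correlated
disorder \cite{Weinrib83}. For $t/\tau\to\infty$ the kernel is small and
renormalizes linearly. All faster processes have then come to equilibrium
between the two ends of the line. The ends therefore belong to independent
thermal copies of one sample, and the line acquires the static replicon factor
$l^{-y}$. Its tail $g\,l^{-y}\tau^{-a}(t/\tau)^{-a}$ can be independent of $l$
only if $\tau\propto l^{-y/a}$.

The traps also change the non-asymptotic behavior for $a>a_c$. There
$z_{eff}-z_A$ contains a term proportional to $l^{az_A-y}$, while the term
$\rho\gamma^2$ of the uniform model decays as $l^{z_A-2-\alpha/\nu}$. Close to
$a_c$ the first is the slower one. At $a=a_c$ Eq.~(\ref{flowD}) gives
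$z_{eff}-z_A\simeq1/(a|\ln l|)$.

Since the $\sqrt\epsilon$-expansion is unreliable at $d=3$, we now give an
argument that does not use it. Let $C(t)=[\langle A(t)A(0)\rangle]$ be the
equilibrium autocorrelation of (\ref{A}), so that $C(0)=1$. We show that for all
$d$, $n$, $L$, $\Gamma$, $\gamma$ and all $k,t\ge0$
\begin{eqnarray}
\sqrt{C(t)}&\ge&\sqrt{R}-\sqrt{2dkt}\,,\label{bound}\\
R&=&\frac{\gamma^2p(k)\,I}{1+\gamma^2\chi_0+\gamma^2p(k)\,J/I}\,.\nonumber
\end{eqnarray}
Here $\chi_0$ is an upper bound on $\chi_{xx}$ that is independent of the sample
and of $L$. As in the bounds of Mazur and Halperin \cite{variational}, the idea
is to find a slow variable that overlaps with $A$. In the present case the
trapped densities serve as a noisy record of the local energies, which is the
view taken of partial quenches in Ref.~\cite{Nahum25}.

To see that $\chi_0$ exists, let $Q^2=\max_x\langle|\vec\varphi_x|^4\rangle$.
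Use the identity
$\langle\vec\varphi_x\cdot\partial{\mathcal H}_A/\partial\vec\varphi_x\rangle=n$
at the maximizing site, together with
$-\vec\varphi_x\cdot(\vec\varphi_x-\vec\varphi_{x'})\le|\vec\varphi_{x'}|^2/4$.
This gives $uQ^2/6\le n+(|r|+\sup|v|+d/2)Q$. Hence $Q$ is bounded, and
$\chi_{xx}\le Q^2/4$.

Next, introduce the scalar product $(f,h)=[\langle fh\rangle]$. By detailed
balance the time evolution is $e^{-\Omega t}$ with a self-adjoint $\Omega\ge0$,
and
\begin{eqnarray}\label{dirichlet}
(f,\Omega f)&=&\Big[\Big\langle\Gamma\sum_x
\Big|\frac{\partial f}{\partial\vec\varphi_x}\Big|^2\\
&&+\sum_{(xx')}\lambda_{xx'}\Big(\frac{\partial f}{\partial m_x}
-\frac{\partial f}{\partial m_{x'}}\Big)^2\Big\rangle\Big].\nonumber
\end{eqnarray}
We may assume $\gamma>0$ and $p=p(k)>0$. Let $S$ be the set of sites with
$\kappa_x\le k$, and choose
\begin{equation}\label{trial}
f=-\sum_{x\in S}c_x\big(m_x-\langle m_x\rangle\big)\,.
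\end{equation}
Insert $m_x=\psi_x-\gamma e_x$. The $\psi_x$ are independent of the OP, and each
site belongs to $S$ independently with probability $p$. Therefore
\begin{eqnarray}
(A,f)&=&\gamma pI\,,\label{overlaps}\\
(f,f)&=&pI+\gamma^2p^2J+\gamma^2p(1-p)\sum_x[\chi_{xx}c_x^2]\,.\nonumber
\end{eqnarray}
The last sum is at most $\chi_0I$, so the normalized function
$\hat f=f/\|f\|$ satisfies $(A,\hat f)\ge\sqrt R$.

The function $f$ depends on $m$ alone, so the first term of (\ref{dirichlet})
vanishes. In the second term we use $(a_1-a_2)^2\le2a_1^2+2a_2^2$. Each site of
$S$ has $2d$ bonds, all with $\lambda_{xx'}\le k$. It follows that
\begin{equation}
(f,\Omega f)\le4dk\,pI\le4dk\,(f,f)\,.
\end{equation}
Since $(1-e^{-s})^2\le s$ for $s\ge0$, this implies
$\|(1-e^{-\Omega t/2})\hat f\|^2\le2dkt$. The Schwarz inequality now gives
\begin{eqnarray}
\sqrt{C(t)}&=&\|e^{-\Omega t/2}A\|\;\ge\;(A,e^{-\Omega t/2}\hat f)\nonumber\\
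&\ge&(A,\hat f)-\|(1-e^{-\Omega t/2})\hat f\|\,,
\end{eqnarray}
which proves (\ref{bound}).

Suppose that $y>0$. For large $L$ we can choose $k$ such that
$\gamma^2p(k)I\simeq1$. Then $R\simeq R_0=(1+\gamma^2\chi_0+J/I^2)^{-1}$, which
by (\ref{fss}) stays away from zero. From (\ref{pk}) and (\ref{bound}) we get,
asymptotically,
\begin{equation}\label{result}
C(t)\ge\frac{R_0}{4}\quad\mbox{for}\quad
t\le\frac{R_0\,(\gamma^2p_0I)^{1/a}}{8d\lambda}\propto L^{y/a}.
\end{equation}
A finite part of the critical fluctuation of $M^2$ thus survives up to times of
order $L^{y/a}$, that is, $z\ge y/a$. In model A the function $C(t)$ decays on
the scale $L^{z_A}$, so model A behavior is excluded for $a<a_c$. The fixed
point {\bf T} saturates this bound. With blocked sites of any concentration
$p(0)>0$ one may take $k=0$. Then $C(t)\ge R$ for {\bf all} times, and for large
$L$ one has $R\simeq I^2/J$, independently of $\gamma$ and $p(0)$.

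The proof works equally well for a single potential $V$ and any normalized
function $A$ of the OP with zero mean. Take the combination of the
$e_x-\langle e_x\rangle$ that belongs to the largest eigenvalue $\chi_{max}$ of
the matrix $\chi$. Then $I=\chi_{max}$ and $J=I^2$. For large $\chi_{max}$ the
relaxation time is therefore at least of order $\chi_{max}^{1/a}$, with no
scaling assumption. In a pure Ising ferromagnet $\chi_{max}$ coincides with the
specific heat $N^{-1}\sum_{x,x'}\chi_{xx'}$. In a diluted one it does not, and
this is why the sign of $\alpha$ is not decisive.

To apply (\ref{result}) to the Ising case at $d=3$ we need the sign of $y$
there. Equation (\ref{y2}) suggests that it is positive, but resummed two loop
series have been reported to give a stable replicon, that is, $y<0$
\cite{Prudnikov01}. The sign can be fixed by two static properties of {\bf M}.
Let $F=\langle M^2\rangle/{\mathcal N}$ with ${\mathcal N}$ held fixed, so that
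$\partial F/\partial V_x=-c_x$. First, $F$ is not self-averaging: its variance
$\sigma^2$ over the samples has a positive limit \cite{selfav}. Second,
$\alpha<0$ \cite{Hasenbusch07}, so that
\begin{equation}\label{W}
W\equiv N[c_x]^2=\frac1N\Big(\frac{\partial[F]}{\partial r}\Big)^2
\propto L^{2/\nu-d}=L^{\alpha/\nu}\to0\,.
\end{equation}
For $n=1$ the second Griffiths inequality \cite{Ginibre70} gives $c_x\ge0$, and
hence $W=N[|c_x|]^2$.

The quantities $\sigma$, $W$ and $I$ are related by Talagrand's inequality
\cite{Talagrand}, whose short proof we recall. Let $T_s$ multiply the Hermite
polynomials of degree $j$ in the $\eta_x$ by $s^j$, and put
$h_x=\partial F/\partial\eta_x$. The Hermite expansion of $F$ gives
$\sigma^2=\int_0^1ds\sum_x[h_xT_sh_x]$. Nelson's hypercontractive estimate
\cite{Nelson73}, followed by H\"older's inequality, yields
\begin{equation}
[h\,T_sh]=\|T_{\sqrt s}\,h\|_2^2\le\|h\|_{1+s}^2
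\le\|h\|_1^{2\theta}\,\|h\|_2^{2-2\theta},
\end{equation}
where $\|h\|_q=[|h|^q]^{1/q}$ and $\theta=(1-s)/(1+s)\ge(1-s)/2$. With
$|h_x|\le v_0c_x$ and $W\le I$ we find
\begin{equation}\label{tal}
\frac{\sigma^2}{v_0^2}\le I\int_0^1\!ds\,\Big(\frac WI\Big)^{(1-s)/2}
\le I\min\Big\{1,\frac{2}{\ln(I/W)}\Big\}.
\end{equation}
The first alternative keeps $I$ away from zero, so $\ln(I/W)\to\infty$ by
(\ref{W}). The second then forces $I\to\infty$. Given the power law (\ref{fss})
this means $y>0$, and (\ref{result}) applies to the three-dimensional diluted
Ising model.

The size of $y$ at $d=3$ can only be estimated roughly. The simulation values
$\nu=0.683(2)$ and $z_A=2.35(2)$ \cite{Hasenbusch07} give
$-\alpha/\nu\approx0.07$. In (\ref{y2}) one may insert either $\Delta^*=0.021$
\cite{Dudka05} or $4\Delta^*=z_A-2$, which are equivalent at this order. The
results are $y\approx0.1$ and $y\approx0.3$, so $a_c$ is of the order of
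$0.04$ to $0.13$. The new asymptotics thus requires blocked sites or a broad
distribution of barriers, and the crossover to it is slow.

In conclusion, a negative specific heat exponent does not guarantee that a
conserved density decouples from the OP of a diluted magnet. Near $d=4$ it
decouples for $a>y/z_A$, which includes the uniform model of
Refs.~\cite{Dudka05,Dudka06}. Below this threshold the density determines the
{\bf asymptotic} dynamics, and $z$ varies continuously within one static
universality class. The inequalities (\ref{bound}) and (\ref{tal}) are exact.
The bound $z\ge y/a$, and with it the failure of model A at $d=3$, uses in
addition only the static properties stated above. The equality (\ref{main})
rests on the RG, which we have controlled near $d=4$ and near the threshold. We
have not proved a matching upper bound on $z$ at $d=3$.

\end{document}
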